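# Optimal Lower Bounds on the Production of Heavy Exotic Fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound from below the tree-level production of a heavy charged fermion in $e^+e^-$ collisions, for any fermionic extension of the standard model and any mixing. Pair production can fall below 99.4% of its QED value only if single production or Higgs pair production makes up for it. We express this as one inequality among the three cross sections, exact in all masses, whose constants are optimal for singly charged leptons. In the vector singlet and vector doublet models it gives $\sigma_{\rm pair}+\frac34\sigma_{\rm single}\ge0.989\,\sigma_{\rm QED}$ for masses above 200 GeV, throughout the allowed range of mixing. For very heavy fermions we also obtain the exact minimum of the pair cross section alone.

## I. INTRODUCTION

The standard model does not fix the number of fermions, and many of its extensions contain heavy ones that mix with the known families. An electron-positron collider is expected to find any such particle that is charged and lighter than the beam energy, because the photon couples to it with a known strength.

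Cieza Montalvo [1] computed pair production in the vector singlet model (VSM), the vector doublet model (VDM) and the fermion-mirror-fermion (FMF) model. With all mixing angles set to 0.1, he found it competitive with single production and regarded it as nearly model independent. General formulas for both processes had been given by Djouadi [2], who treated the $t$-channel terms of pair production as small. Recent studies retain this picture for particular multiplets [3,4].

The photon amplitude can, however, be cancelled. Sneutrino exchange does this for charginos [5], and a singlet scalar was found numerically to lower the rate of a doublet fermion by a factor of three [6]. Effects of the $t$ channel have also been studied for seesaw triplets [7] and for vector-like muons [8]. No new boson is needed. The Higgs and the longitudinal gauge bosons couple a fermion of mass $M$ to the electron with a strength proportional to $M$ times the mixing angle, which need not be small. Both exchanges are absent from the formulas of Ref. [1].

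Each of these works computes the rate at given couplings. Here we ask how small it can be when the representations, the number of new fermions and their mixing are all unknown. We know of no earlier bound of this generality. The key observation is that every coupling able to suppress the pair rate also drives a second process, in which it cannot be cancelled.

Section II defines the models. Section III derives the three cross sections that we need. The bounds are proved and discussed in Sec. IV.

## II. MODELS AND COUPLINGS

We consider any renormalizable theory with the standard gauge group, one Higgs doublet and finitely many fermions. We work at tree level and neglect widths, the electron and light neutrino masses, and the $hee$ coupling.

Let $F$ be a mass eigenstate with mass $M$, electric charge $-q$ and $N_c$ colours. We choose $q>0$. With $\psi$ the electron field, $i=L,R$, and $\bar\imath$ the chirality opposite to $i$, the relevant interactions besides the photon coupling are

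$$
{\cal L}=-e\sum_i\Big[Z_\mu\big(g_i\bar\psi\gamma^\mu P_i\psi+f_i\bar F\gamma^\mu P_iF\big)+\big(x_iV_\mu\bar F\gamma^\mu P_i\psi+y_i\,h\bar FP_i\psi+{\rm h.c.}\big)\Big].\tag{1}
$$

Charge and colour conservation leave three cases:

- **(a)** $F$ is colourless with $q=1$. Then $V=Z$.
- **(b)** $F$ is colourless with $q=2$. Then $V=W$ and $y_i=0$.
- **(c)** For any other charged $F$, $x_i=y_i=0$.

We write $m$ for the mass of $V$. The $g_i$ are the actual electron couplings, including the shifts due to mixing, and we assume $g_L<0<g_R$. For $s_W^2=0.2315$ their standard values are $\bar g_L=(s_W^2-\frac12)/s_Wc_W=-0.6366$ and $\bar g_R=s_W/c_W=0.5489$. The couplings $f_i,x_i,y_i$ are unrestricted.

In case (a) the mass matrix is ${\cal M}={\cal M}_{\rm bare}+vY$, with $ev=2s_Wc_WM_Z$, $ey_L=Y_{Fe}$ and $ey_R=Y_{eF}^*$. Split $Y=Y_++Y_-$ into the parts that change $T_3$ by $\pm\frac12$. Then

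$$
T_3^R{\cal M}-{\cal M}T_3^L=\tfrac v2\,(Y_+-Y_-).\tag{2}
$$

If only one of $Y_\pm$ is present, the $Fe$ and $eF$ elements of this relation give, with equality,

$$
|y_i|\le (M/M_Z)\,|x_i| .\tag{3}
$$

This covers the VSM and the VDM with any number of heavy generations.

Our examples use $n$ charged leptons in ordinary singlets and doublets. Let $\Sigma$ project the left-handed fields on singlets and $\Delta$ the right-handed fields on doublets. With $\xi=1/(2s_Wc_W)$,

$$
\begin{aligned}
&g_L=\bar g_L+\xi\Sigma_{ee},&&f_L=\bar g_L+\xi\Sigma_{FF},&&x_L=\xi\Sigma_{Fe},\\
&g_R=\bar g_R-\xi\Delta_{ee},&&f_R=\bar g_R-\xi\Delta_{FF},&&x_R=-\xi\Delta_{Fe},
\end{aligned}
$$

$$
vY=(1-\Delta){\cal M}(1-\Sigma)+\Delta{\cal M}\Sigma .\tag{4}
$$

The minimal VSM, VDM and FMF models have $n=2$, with ranks of $(\Sigma,\Delta)$ equal to $(1,0)$, $(0,1)$ and $(1,1)$. All three obey Eq. (3), since $vY_{Fe}=-M\Sigma_{Fe}(1-2\Delta_{FF})$ and similarly for $Y_{eF}$. In the FMF model $vY_{ee}=2M\Delta_{eF}\Sigma_{Fe}$, so a negligible $hee$ coupling requires one negligible mixing angle. We return to this in Sec. IV.

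Any choice of ${\cal M},\Sigma,\Delta$ defines a gauge-invariant model, because every entry of ${\cal M}$ is either a bare mass or a Yukawa term. The new leptons are vector-like when the two ranks add up to $n-1$. To prove optimality we need the following construction.

**Lemma.** Take any $g_i,f_i$ in the interval $(\bar g_L,\bar g_R)$, any sufficiently small $x_i$, and any $y_i$. These couplings occur, with $Y_{ee}=0$, in a model of vector-like singlets and doublets. Its other charged leptons have masses $\Lambda+O(1)$ and Yukawa couplings $O(\Lambda/v)$, with $\Lambda$ arbitrarily large.

*Proof.* The prescribed $Z$ couplings fix the $(e,F)$ blocks $\Sigma_0,\Delta_0$, whose eigenvalues lie in $(0,1)$. Put $\tilde\Sigma=(\Sigma_0-\Sigma_0^2)^{1/2}$ and likewise $\tilde\Delta$. We extend the blocks to projectors by the standard dilation [9]. In $2\times2$ blocks,

$$
\Sigma=\begin{pmatrix}\Sigma_0&\tilde\Sigma&0\\ \tilde\Sigma&1-\Sigma_0&0\\0&0&{\rm diag}(1,0)\end{pmatrix},\quad
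\Delta=\begin{pmatrix}\Delta_0&\tilde\Delta&0\\ \tilde\Delta&1-\Delta_0&0\\0&0&0\end{pmatrix},\quad
{\cal M}=\begin{pmatrix}{\rm diag}(0,M)&0&0\\0&N&\Lambda\\0&\Lambda&0\end{pmatrix}.
$$

The ranks are 3 and 2, and $n=6$. By Eq. (4), the $(e,F)$ block of $vY$ is $2\tilde\Delta N\tilde\Sigma$ plus terms independent of $N$ and $\Lambda$. Since $\tilde\Delta$ and $\tilde\Sigma$ are invertible, a suitable $N$ gives this block any value. ∎

## III. PRODUCTION CROSS SECTIONS

All cross sections are unpolarized and are expressed as $R=\sigma/(4\pi\alpha^2/3s)$. We set $r=M^2/s$, $\bar r=1-r$, $\rho=4r$, $\beta=\sqrt{1-\rho}$, $z=m^2/s$ and $\chi=s/(s-M_Z^2)$. The cosine of the scattering angle is $c$.

### A. Pair production

Consider $e^-(p)\,e^+(p')\to F(k)\,\bar F(k')$ with an electron of chirality $i$ and a positron of the opposite helicity. We use bilinear charges, as is customary for charginos [10], and write the amplitude as

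$$
\frac{e^2}{s}\,[\bar v(p')\gamma_\mu P_iu(p)]\,[\bar u(k)\gamma^\mu(a_iP_i+b_iP_{\bar\imath})v(k')].
$$

The $g_{\mu\nu}$ part of the unitary-gauge $V$ propagator contributes to $a_i$ after a Fierz transformation. By the Dirac equation, its longitudinal part gives $|x_i|^2M^2/m^2$ times the structure $[\bar uP_iu][\bar vP_{\bar\imath}v]$. Higgs exchange gives $|y_i|^2$ times the same structure, with the same sign. This structure equals $\frac12[\bar v\gamma_\mu P_iu][\bar u\gamma^\mu P_{\bar\imath}v]$. Hence

$$
\begin{aligned}
a_i&=q+\chi g_if_i-\frac{s\,|x_i|^2}{m^2-t},\\
b_i&=q+\chi g_if_{\bar\imath}-\frac{M^2}{2m^2}\frac{s\,|x_i|^2}{m^2-t}-\frac12\frac{s\,|y_i|^2}{M_h^2-t},
\end{aligned}\tag{5}
$$

where $t=M^2-\frac s2(1-\beta c)<0$.

For pairs of functions $X=(a,b)$, define

$$
\|X\|^2=\frac{3\beta}{32}\int_{-1}^1dc\,\big[a^2(1+\beta c)^2+b^2(1-\beta c)^2+2\rho\,ab\big].\tag{6}
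$$

This form is positive because $1-\beta^2c^2\ge\rho$. We denote its inner product by $\langle\cdot,\cdot\rangle$. With $X_i=(a_i,b_i)$, the spin sum gives for the pair rate

$$
R_2\ge N_c\big(\|X_L\|^2+\|X_R\|^2\big).\tag{7}
$$

The omitted terms come from beams of equal helicity. Their amplitudes are linear in $x_Lx_R^*$, $y_Ly_R^*$ and their conjugates.

The photon amplitude is proportional to $E=(1,1)$, which has $\nu^2\equiv\|E\|^2=\beta(3-\beta^2)/4$. The QED rate is $R_\gamma=2N_cq^2\nu^2$. Projecting Eq. (5) on $E$,

$$
\frac{\langle E,X_i\rangle}{\nu}=\nu\Big[q+\chi g_i\frac{f_L+f_R}2\Big]-U|x_i|^2-H|y_i|^2,\tag{8}
$$

$$
U=\frac3{16\nu}\Big[J_+(m)+\frac{M^2}{2m^2}J_-(m)\Big],\qquad H=\frac{3}{32\nu}J_-(M_h),\tag{9}
$$

where

$$
J_\pm(\mu)=\frac{\beta s}{2}\int_{-1}^1dc\,\frac{(1\pm\beta c)^2+\rho}{\mu^2-t}>0 .
$$

With $\kappa=2(M^2-\mu^2)/s$ and $\ell=\ln[(1+\beta-\kappa)/(1-\beta-\kappa)]$, these integrals are

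$$
J_+=2\beta(\kappa-3)+[(2-\kappa)^2+\rho]\,\ell,\qquad J_-=2\beta(1+\kappa)+(\kappa^2+\rho)\,\ell .\tag{10}
$$

### B. Single production

In case (a), let $R_1$ be the summed rate for $e^+e^-\to F^\mp e^\pm$. This process goes through $Z$ exchange in the $s$ and $t$ channels [2]. The coupling $x_i$ feeds three helicity configurations, whose squared amplitudes are $4e^4|x_i|^2$ times

$$
\frac{g_{\bar\imath}^2\,s(s-M^2)}{(t-M_Z^2)^2},\qquad
\frac{g_{\bar\imath}^2\,t(t-M^2)}{(s-M_Z^2)^2},\qquad
g_i^2\,u(u-M^2)\Big[\frac1{s-M_Z^2}+\frac1{t-M_Z^2}\Big]^2 .
$$

The three massless leptons have chiralities $(i,\bar\imath,\bar\imath)$, $(\bar\imath,\bar\imath,i)$ and $(i,i,i)$, respectively. Thus $x_L$ and $x_R$ do not interfere. With $\tau=-t/s$,

$$
R_1=K_L|x_L|^2+K_R|x_R|^2,\tag{11}
$$

$$
K_i=\frac32\int_0^{\bar r}d\tau\left\{g_{\bar\imath}^2\Big[\frac{\bar r}{(\tau+z)^2}+\frac{\tau(\tau+r)}{(1-z)^2}\Big]+g_i^2\,\frac{(1-\tau)(\bar r-\tau)(1-2z-\tau)^2}{(1-z)^2(\tau+z)^2}\right\}.\tag{12}
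$$

In case (b), charge conservation forbids the analogous process. We then take $R_1$ to be the rate for $e^-e^-\to F^{--}\nu$ at the same energy, with left-handed light neutrinos. Let $eg_W$ be the $We\nu$ coupling, whose standard value is $g_W^2=1/2s_W^2$. The state $e_Le_L$ has both $t$- and $u$-channel exchange, while each of the two states $e_Re_L$ has one diagram. Equation (11) holds again, with

$$
K_L=\frac34g_W^2\,\bar r\int_0^{\bar r}d\tau\Big[\frac1{\tau+z}+\frac1{\bar r-\tau+z}\Big]^2,\qquad
K_R=\frac32g_W^2\int_0^{\bar r}d\tau\,\frac{(1-\tau)(\bar r-\tau)}{(\tau+z)^2}.\tag{13}
$$

### C. Higgs pair production

Let $R_h$ be the contribution of opposite-helicity beams to $e^+e^-\to hh$. It is at most the full rate, and it vanishes at tree level in the standard model. The equal-helicity part, which we do not use, has been studied in connection with the muon magnetic moment [11].

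There is no $Zhh$ vertex, so only the exchange of charged leptons $j$ contributes. The amplitude is

$$
e^2\,\bar v(p')\gamma_\mu k_1^\mu P_iu(p)\sum_j|y_i^{(j)}|^2\,\frac{u-t}{(M_j^2-t)(M_j^2-u)} .\tag{14}
$$

Since $t,u<0$, all terms have the same sign at each angle. The other leptons therefore cannot cancel the contribution of $F$.

The squared spinor factor is $tu-M_h^4=s^2\beta_h^2(1-c^2)/4$, with $\beta_h^2=1-4M_h^2/s$. Including the factor $\frac12$ for identical particles,

$$
R_h\ge D\big(|y_L|^4+|y_R|^4\big),\qquad
D=\frac{3\beta_h^5}{16}\int_{-1}^1\frac{c^2(1-c^2)\,dc}{(d^2-\beta_h^2c^2)^2},\tag{15}
$$

where $d=1+2(M^2-M_h^2)/s$.

## IV. RESULTS AND CONCLUSIONS

### A. The general inequality

Put $G=g_L^2+g_R^2$, and let ${\cal A}_e=(g_L^2-g_R^2)/G$ be the electron asymmetry parameter. Define the unit vector $(n_L,n_R)=(g_R,-g_L)/\sqrt G$ and the reference rate

$$
R_0=N_cq^2\nu^2(n_L+n_R)^2=\frac{1+\sqrt{1-{\cal A}_e^2}}2\,R_\gamma .\tag{16}
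$$

For standard electron couplings $R_0=0.9946\,R_\gamma$.

**Theorem 1.** Let $\sqrt s>2M$, and in case (a) also $\sqrt s>2M_h$. In every model of Sec. II,

$$
\boxed{\;\sqrt{R_2}+A\,R_1+B\sqrt{R_h}\;\ge\;\sqrt{R_0}\;}\tag{17}
$$

with $A=U\max_i(n_i/K_i)$ and $B=H/\sqrt D$. One may set $B=0$ in case (b), and $A=B=0$ in case (c).

In case (a), take any such $s$ and $M$, and any electron couplings in $(\bar g_L,\bar g_R)$ close to the standard values. Then $R_0$ cannot be increased, and neither $A$ nor $B$ can be decreased.

The constants depend only on $s$, on the mass, charge and colour of $F$, and on measured quantities.

*Proof.* Equation (7) and the Cauchy–Schwarz inequality give

$$
\sqrt{R_2/N_c}\ge\sum_in_i\|X_i\|\ge\sum_in_i\langle E,X_i\rangle/\nu .
$$

We insert Eq. (8). The unknown couplings $f_i$ drop out, because $n_Lg_L+n_Rg_R=0$. As $N_c=1$ whenever $x_i$ or $y_i$ is nonzero,

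$$
\sqrt{R_2}\ge\sqrt{R_0}-U\sum_in_i|x_i|^2-H\sum_in_i|y_i|^2 .\tag{18}
$$

By Eq. (11), the first subtracted term is at most $AR_1$. By Eq. (15), the second is at most $H(|y_L|^4+|y_R|^4)^{1/2}\le B\sqrt{R_h}$. This proves Eq. (17).

For optimality we use the models of the Lemma with

$$
f_L=f_R=f_*\equiv-\frac{g_L+g_R}{\chi G}\simeq\frac{0.124}{\chi},
$$

which lies in $(\bar g_L,\bar g_R)$. The $s$-channel part of $X_i$ is then $n_i(n_L+n_R)E$. The other leptons contribute $O(\Lambda^{-2})$ to Eq. (14), so Eq. (15) becomes an equality as $\Lambda\to\infty$. In this limit, consider three choices.

1. For $x_i=y_i=0$ we have $R_2=R_0$ and $R_1=R_h=0$.
2. Take $y_i=0$, and $|x_i|^2=\epsilon$ only for the chirality that maximizes $n_i/K_i$. Then $R_h=0$, $R_1=K_i\epsilon$ and $\sqrt{R_2}=\sqrt{R_0}-n_iU\epsilon+O(\epsilon^2)$.
3. Take $x_i=0$ and $|y_i|^2=\epsilon n_i$. Then $R_1=0$, $R_h=D\epsilon^2$ and $\sqrt{R_2}=\sqrt{R_0}-H\epsilon+O(\epsilon^2)$.

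For small $\epsilon$, these choices violate Eq. (17) with a larger $R_0$, a smaller $A$ and a smaller $B$, respectively. ∎

Optimality here refers to tree-level models with unrestricted Yukawa couplings. The minimum over $f_i$ is related to the familiar decoupling of the $Z$ in top-squark production [12].

The inequality also survives a nonzero $hee$ coupling, as in the FMF model with two mixing angles. Equations (7) and (15) are unaffected, and Higgs exchange cannot contribute to the $(i,i,i)$ configuration of single production. It is then enough to keep only the $g_i^2$ term in Eq. (12).

### B. Numerical form

Let $M\ge200$ GeV, and allow the ranges

$$
0.62\le-g_L\le0.65,\qquad0.53\le g_R\le0.56,\qquad g_W^2\ge2 .\tag{19}
$$

These are much wider than precision data permit [13], and they include mixing angles of 0.1. Throughout them $R_0\ge0.989\,R_\gamma$.

**Corollary.** Under these conditions, at every energy above threshold,

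$$
\sqrt{R_2}+\frac{R_1}{4\sqrt{R_0}}+4.6\,\beta_h^{-5/2}\sqrt{R_h}\ge\sqrt{R_0}.\tag{20}
$$

If Eq. (3) holds, or if $F$ belongs to case (b), then also

$$
R_2+\tfrac34R_1\ge R_0 .\tag{21}
$$

*Proof.* We have $\zeta\equiv m^2/M^2\le0.208$, $z\le0.052$ and $\bar r\ge\frac34$.

*Lower bound on $K_i$.* First,

$$
\int_0^{\bar r}\frac{d\tau}{(\tau+z)^2}=\frac{\bar r}{z(\bar r+z)}\ge\frac{0.935}z .
$$

Next let $k=1+1/\bar r+2/(1-2z)$, so that $kz\le0.2375$. On $[0,1/k]$,

$$
(1-\tau)(1-\tau/\bar r)\big[1-\tau/(1-2z)\big]^2\ge1-k\tau ,
$$

and

$$
\Big(\frac{1-2z}{1-z}\Big)^2\int_0^{1/k}\frac{1-k\tau}{(\tau+z)^2}\,d\tau=\Big(\frac{1-2z}{1-z}\Big)^2\,\frac{1-kz\ln(1+1/kz)}{z}\ge\frac{0.54}z .
$$

Equations (12) and (13) therefore give $K_i\ge3\bar rk_i/2z$. Here $k_i=0.935g_{\bar\imath}^2+0.54g_i^2$ in case (a), and $k_i=0.54g_W^2$ in case (b).

Put $\phi_i=n_i(n_L+n_R)$. In the ranges (19), $\phi_L\le1$ and $\phi_R\le1.091$. Also $k_L\ge0.470$ and $k_R\ge0.511$ in case (a), and $k_i\ge1.08$ in case (b). Hence $q\phi_i/k_i\le2.14$.

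*Upper bound on $J_\pm$.* Both integrals are largest at $\mu=0$. There $\kappa=\rho/2$ and $\ell=4\,{\rm artanh}\,\beta\le4\beta/\sqrt\rho$, so Eq. (10) gives $J_-\le8\beta$. Since $(1+\beta c)^2+\rho\le2(1+\beta)$, we also have $J_+\le8\beta(1+\beta)/\sqrt\rho$. Using $r/\bar r=\rho/(3+\beta^2)$,

$$
\frac r{\bar r}J_-\le\frac{8\beta(1-\beta^2)}{3+\beta^2}\le0.93,\qquad
\frac r{\bar r}J_+\le8\beta\sqrt\rho\,\frac{1+\beta}{3+\beta^2}\le2 .
$$

The first maximum is at $\beta^2=\sqrt{28}-5$. In the second bound, $\beta\sqrt\rho$ and the fraction are each at most $\frac12$.

*The coefficient of $R_1$.* Combining these estimates,

$$
2\sqrt{R_0}\,A\le\max_i\frac{q\phi_i}{4k_i}\,\frac r{\bar r}\Big[\zeta J_+(m)+\tfrac12J_-(m)\Big]\le0.535\,(0.416+0.465)<\tfrac12 .
$$

If Eq. (3) holds, the last term of Eq. (18) can also be bounded by $R_1$. This adds $\frac12J_-(M_h)$ to the bracket and gives $0.535\,(0.416+0.93)<\frac34$. Squaring Eq. (18) with $\max(a-b,0)^2\ge a^2-2ab$ yields Eq. (21).

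*The coefficient of $\sqrt{R_h}$.* The weight $c^2(1-c^2)$ has integral $4/15$, and under it the mean of $c^2$ is $3/7$. Jensen's inequality gives

$$
D\ge\frac{\beta_h^5}{20\,(d^2-3\beta_h^2/7)^2}.
$$

The bracket decreases with $M_h$, so it is at most $(3-\beta^2)^2/4-3/7\le\frac{17}{84}(3-\beta^2)^2$. From $J_-\le8\beta$ we have $H\le\frac32[\beta/(3-\beta^2)]^{1/2}$. Therefore

$$
\beta_h^{5/2}B\le\tfrac32\sqrt{20}\;\tfrac{17}{84}\,[\beta(3-\beta^2)^3]^{1/2}<4.6 ,
$$

the maximum being at $\beta^2=3/7$. ∎

For example, if the pair rate is below $R_0/4$, then either $R_1>R_0$ or $R_h>\beta_h^5R_0/340$.

Equation (21) also settles the comparison made in Ref. [1]. Pair production dominates whenever $R_1\le\frac47R_0$. In Eq. (12), each of the two integrals multiplying $g_{\bar\imath}^2$ and $g_i^2$ is at most $\bar r/z$. In the minimal VSM or VDM with mixing angle $\theta$, this gives $R_1\le1.49\sin^2\theta\,(s-M^2)/M_Z^2$. Hence

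$$
\sin^2\theta\le0.38\,R_0\,\frac{M_Z^2}{s-M^2}\quad\Longrightarrow\quad R_2\ge R_1 .
$$

At the benchmark of Ref. [1], $\theta=0.1$, $M=200$ GeV and $\sqrt s=500$ GeV, we obtain $R_1<0.38$ and $R_2>0.49$.

### C. The pair rate alone

For a very heavy fermion, $R_2$ has a positive minimum of its own. Let $R_s$ be the pair rate from $s$-channel exchange only. Theorem 1 with $x_i=y_i=0$ shows that $R_s\ge R_0$. With $\ell_0=4\,{\rm artanh}\,\beta$, define

$$
J=J_-(0)=\beta(2+\rho)+\rho\Big(1+\frac\rho4\Big)\ell_0,\qquad
\eta(\beta)=1-\frac{3J^2}{8\beta(3-\beta^2)(4\beta+\rho\ell_0)} .\tag{22}
$$

**Theorem 2.** Fix the fermion representations and $0<\beta<1$. Let $M\to\infty$ with bounded Yukawa couplings. Then

$$
R_2\ge\eta(\beta)\,R_s-O(v/M)\ge\eta(\beta)\,R_0-O(v/M).\tag{23}
$$

For $q=1$, the value $\eta R_0$ is attained in the limit with one vector singlet and one vector doublet.

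*Proof.* The bare masses commute with the $SU(2)$ generators. Equation (2) and its charged-current analogue then give $f_L-f_R=O(v/M)$ and $x_i=O(v/M)$. Equation (5) becomes

$$
X_i=\alpha_iE-\lambda_iT+O(v/M),\qquad T=\Big(0,\ \frac1{1-\beta c-\rho/2}\Big),
$$

with $\alpha_i=q+\chi g_if_L$ and $\lambda_i=M^2|x_i|^2/m^2+|y_i|^2$. Direct integration gives

$$
\langle E,T\rangle=\tfrac3{32}J,\qquad\|T\|^2=\tfrac3{32}(4\beta+\rho\ell_0).
$$

Minimizing over $\lambda_i$, we find $\|\alpha_iE-\lambda_iT\|^2\ge\eta\,\alpha_i^2\nu^2$. Equality holds at

$$
\lambda_i=\alpha_i\,J/(4\beta+\rho\ell_0).\tag{24}
$$

Summing over $i$ proves Eq. (23). Moreover $\eta>0$, since $E$ and $T$ are linearly independent.

To attain the bound, take ${\cal M}={\rm diag}(0,M,M)$, with $F$ the second state. Let $\Sigma=\sigma\sigma^T$ and $\Delta=\delta\delta^T$, where the unit vectors are

$$
\sigma\propto(\epsilon,\cos\omega,\sin\omega),\qquad\delta\propto(\epsilon',\sin\omega,-\cos\omega),\qquad\epsilon,\epsilon'=O(v/M).
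$$

Then $\Delta{\cal M}\Sigma=0$. Equation (4) shows that $Y$ is bounded and that

$$
Y_{ee}=0,\qquad y_L=-(M/M_Z)\,x_L,\qquad y_R=(M/M_Z)\,x_R .
$$

The leading equal-helicity amplitudes are proportional to $y_Ly_R^*+(M^2/M_Z^2)\,x_Lx_R^*$ or its conjugate, which vanishes. Thus Eq. (7) is saturated in the limit.

Choose $\omega$ so that $f_i\to f_*$, which gives $R_s\to R_0$ and $\alpha_i>0$. Then choose $\epsilon,\epsilon'$ to satisfy Eq. (24). The degeneracy can be lifted by an arbitrarily small splitting, with $\delta$ readjusted to keep $\delta^T{\cal M}\sigma=0$. ∎

Near threshold $\eta\simeq2\beta^2/3$, so mixing can remove the $S$ wave but not the $P$ wave. As $\beta\to1$, after the heavy-mass limit is taken, $\eta\to13/16$. Table I lists values of the closed formulas.

**TABLE I.** Constants for $q=1$ and $M\gg M_h$, with standard electron couplings. In this limit $2\sqrt{R_0}A=\phi_R\,\rho J/[8G(3+\beta^2)]$.

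| $\beta$ | $R_0$ | $2\sqrt{R_0}\,A$ | $B$ | $\eta$ |
|---|---|---|---|---|
| 0.3 | 0.434 | 0.126 | 3.31 | 0.060 |
| 0.5 | 0.684 | 0.145 | 3.34 | 0.170 |
| 0.8 | 0.939 | 0.068 | 1.90 | 0.458 |

The largest suppression $R_2=\eta R_s$ already occurs for a single triplet of zero hypercharge. There $\alpha_R\to0$, $\alpha_L\to1/2s_W^2$, and only $e_L$ mixes. Equation (24) is met for

$$
\sin\theta_L=\frac{M_W}{M}\Big[\frac{J}{4\beta+\rho\ell_0}\Big]^{1/2}.
$$

At $\beta=0.5$ the pair rate is then nearly six times smaller than its $s$-channel value. For $M\ge3$ TeV this angle is below the limit of 0.027 implied by the fit of Ref. [13]. A small mixing angle therefore does not make pair production model independent.

### D. Concluding remarks

What is model independent is the combination of rates in Eq. (17). It holds for every charged fermion and every mixing pattern, and for singly charged leptons none of its constants can be improved. Equation (23) gives the exact limit to the suppression of the pair rate for heavy states. Both results apply to a muon collider when the muon Yukawa coupling is neglected.

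The bounds concern tree-level total cross sections, before decays, cuts and backgrounds, and they assume that there are no new bosons. No such bound exists for neutral fermions, since an unmixed singlet is not produced at all.
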